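\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\pw}{pw}
\DeclareMathOperator{\se}{se}
\DeclareMathOperator{\Inc}{Inc}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}

\title[Dimension and bounded pathwidth]{Posets with cover graph of bounded
pathwidth have dimension that is easy to approximate and hard to compute}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Posets whose cover graphs have pathwidth at most $2$ have bounded
  dimension, while those of pathwidth $3$ do not. We prove that for every
  fixed pathwidth, the dimension is within a constant factor of the order of
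  the largest standard example in the poset. The proof gives a
  polynomial-time constant-factor approximation algorithm. We also prove
  that the exact problem is intractable: for suitable constants $d$ and $k$,
  it is NP-complete to decide whether a poset of height $2$ with cover graph
  of pathwidth at most $k$ has dimension at most $d$.
\end{abstract}

\maketitle

\section{Introduction}

A poset whose cover graph is close to a tree might be expected to have small
dimension. Trotter and Moore \cite{TM} showed that the dimension is at most
$3$ when the cover graph is a tree, and the next case was settled much later.

\begin{theorem}[Bir\'o, Keller, and Young \cite{BKY}]
  A poset whose cover graph has pathwidth at most $2$ has dimension at most
  $17$.
\end{theorem}

A constant bound also holds for treewidth $2$ \cite{JMTWW}, where Seweryn
\cite{Sew} brought it down to $12$. The pattern stops there, since Kelly's
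posets \cite{Kel} have cover graphs of pathwidth $3$ and contain arbitrarily
large standard examples. Two theorems describe what is needed for large
dimension beyond this threshold. The first says that the poset must be tall.

\begin{theorem}[Joret, Micek, Milans, Trotter, Walczak, and Wang
  \cite{JMMTWW}]\label{T:height}
  The dimension of a poset is bounded by a function of its height and the
  treewidth of its cover graph.
\end{theorem}

The second says that it must contain a large standard example. Write
$\se(P)$ for the largest $n\geq 2$ such that the standard example $S_n$ is a
subposet of $P$, and put $\se(P)=1$ if there is no such $n$. Always
$\se(P)\leq\dim(P)$.

\begin{theorem}[Joret, Micek, Pilipczuk, and Walczak \cite{JMPW}]
  \label{T:JMPW}
  The dimension of a poset $P$ is bounded by a function of $\se(P)$ and the
  treewidth of its cover graph.
\end{theorem}

Theorem~\ref{T:JMPW} leaves a wide gap between $\se(P)$ and $\dim(P)$, and it
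does not say whether the dimension can be computed. For pathwidth we settle
both matters. First, the gap is only a constant factor.

\begin{theorem}\label{T:weak-main}
  For every $k$ there is a constant $c(k)$ such that every poset $P$ whose
  cover graph has pathwidth at most $k$ satisfies
  \[\se(P)\leq\dim(P)\leq c(k)\se(P).\]
  For fixed $k$, a realizer of size at most $c(k)\se(P)$ can be found in
  polynomial time.
\end{theorem}

The precise version, Theorem~\ref{T:full-main}, does not refer to the cover
graph and applies to all subposets of these posets as well. A bound of this
form was recently proved for posets with planar diagrams by Blake, Hodor,
Micek, Seweryn, and Trotter \cite{PD2}, who also obtained a polynomial bound
for planar cover graphs \cite{PD1}. For general posets, approximating the
dimension within a factor $n^{1-\varepsilon}$ is hard unless
$\mathrm{NP}=\mathrm{ZPP}$ \cite{CLN}.

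Second, approximation cannot be replaced by exact computation, even for
posets whose dimension Theorem~\ref{T:height} bounds by a constant.

\begin{theorem}\label{T:hard}
  For every sufficiently large fixed $d$, it is NP-complete to decide whether
  $\dim(P)\leq d$ for posets $P$ of height $2$ whose cover graphs have
  pathwidth at most $76d$.
\end{theorem}

Yannakakis \cite{Yan} proved that deciding $\dim(P)\leq 3$ is NP-complete, and
Felsner, Musta\c{t}\u{a}, and Pergel \cite{FMP} proved this for height $2$.
Their reductions produce cover graphs of unbounded treewidth. To our
knowledge, the complexity for bounded pathwidth or treewidth was not known.
Note the contrast with the chromatic number, the usual analogue of dimension,
which is computable in linear time on graphs of bounded treewidth.

The main conjecture in this area is that Theorem~\ref{T:JMPW} extends to cover
graphs excluding any fixed minor \cite{PD1}. We do not settle it here.

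After giving definitions, we show how to cut a poset of bounded pathwidth into
blocks that interact in a simple way at a distance. We use these blocks to
prove Theorem~\ref{T:weak-main}, and then prove Theorem~\ref{T:hard}. We
finish with an example showing that Theorem~\ref{T:weak-main} is false for
treewidth.

\section{Definitions and Layouts}

All posets are finite. For $x\in P$, let $U[x]=\set{y\in P\colon y\geq x}$.
The \emph{cover graph} of $P$ joins $x$ and $y$ when one covers the other. A
\emph{path-decomposition} of a graph is a sequence of vertex sets, called
\emph{bags}, such that every edge lies in a bag and the bags containing any
given vertex are nonempty in number and consecutive. The \emph{pathwidth}
$\pw(G)$ is the least $k$ for which $G$ has such a sequence with bags of size
at most $k+1$. Treewidth is defined in the same way, with the bags indexed by
a tree. The standard example $S_n$ has minimal elements $a_1,\dots,a_n$ and
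maximal elements $b_1,\dots,b_n$, with $a_i<b_j$ exactly when $i\neq j$.

By a \emph{pair} of $P$ we mean an ordered pair $(a,b)$ of incomparable
elements. A linear extension \emph{reverses} $(a,b)$ if it puts $b$ before
$a$. A nonempty family of linear extensions is a \emph{realizer} if every pair
is reversed by one of its members, and $\dim(P)$ is the least size of a
realizer. A set of pairs is \emph{reversible} if a single linear extension
reverses all of them. An \emph{alternating cycle} is a sequence of pairs
$(a_1,b_1),\dots,(a_m,b_m)$, with $m\geq 2$, such that $a_t\leq b_{t+1}$ for
all $t$, cyclically. A set of pairs is reversible if and only if it contains
no alternating cycle \cite{TM}. Two pairs \emph{conflict} if they form an
alternating cycle of length $2$.

For $A,B\subseteq P$, let $\Inc(A,B)$ be the set of pairs in $A\times B$. Let
$d(A,B)$ be the least number of reversible sets covering $\Inc(A,B)$, and let
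$\omega(A,B)$ be the largest size of a set of pairwise conflicting pairs in
$\Inc(A,B)$. Both are $0$ when $\Inc(A,B)$ is empty. Any $n\geq 3$ pairwise
conflicting pairs induce a copy of $S_n$, so
\begin{equation}\label{E:omega}
  \omega(P,P)\leq\max\set{2,\se(P)}\leq 2\se(P).
\end{equation}

The \emph{trace} of $x$ on a set $B$ is $U[x]\cap B$. If all elements of $A$
have the same trace on $B$, then $\Inc(A,B)$ is reversible, because in an
alternating cycle $a_1\leq b_2$ would imply $a_2\leq b_2$. Likewise
$\Inc(A,B)$ is reversible if $A$ or $B$ is a single element.

\begin{definition}
  A \emph{layout} of $P$ is a left-to-right ordering of its elements, which
  need not be a linear extension. It has \emph{width at most $K$} if,
  whenever it is cut into a left part $S$ and a right part $T$, the elements
  of $S$ have at most $K$ distinct traces on $T$, and the elements of $T$ have
  at most $K$ distinct traces on $S$.
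\end{definition}

\begin{lemma}\label{L:layout}
  If the cover graph of $P$ has pathwidth at most $k$, then $P$ has a layout
  of width at most $2^k$.
\end{lemma}

\begin{proof}
  Take a path-decomposition with bags of size at most $k+1$, and order the
  elements by their first bags. Cut this layout into nonempty parts $S$ and
  $T$, and let $Z$ consist of the elements of $S$ with a neighbor in $T$. Let
  $t$ be the first element of $T$, and let $V$ be the first bag containing
  $t$. Each $z\in Z$ lies in a bag no later than $V$, and also in a bag no
  earlier than $V$. Hence $Z\subseteq V-\set{t}$ and $|Z|\leq k$.

  A chain of covers with one end in $S$ and the other in $T$ meets $Z$. So if
  $x$ and $y$ lie in different parts, then $x\leq y$ if and only if
  $x\leq z\leq y$ for some $z\in Z$. The trace of $x$ on the opposite part is
  therefore determined by $U[x]\cap Z$.
\end{proof}

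\section{Properties of the Blocks}

Fix a layout of $P$ of width at most $K$. An \emph{interval} is a nonempty set
of consecutive elements of the layout. For an interval $W$, let $\cL(W)$ and
$\cR(W)$ be the sets of elements to its left and to its right. We measure how
much information passes across $W$.

\begin{definition}
  Let $r^+(W)$ be the number of distinct traces of elements of $\cL(W)$ on
  $\cR(W)$, and let $r^-(W)$ be the number of distinct traces of elements of
  $\cR(W)$ on $\cL(W)$. The \emph{rank} of $W$ is $r(W)=r^+(W)+r^-(W)$.
\end{definition}

Each of $r^+(W)$ and $r^-(W)$ is at most $K$, and neither decreases when $W$
is replaced by a subinterval.

Suppose that an interval $X$ is divided into intervals $X_1,\dots,X_m$, listed
from left to right and called \emph{blocks}. Write $\beta(x)=i$ when
$x\in X_i$. For $A,B\subseteq X$, consider the $(a,b)\in A\times B$ with
$\beta(b)\geq\beta(a)+2$. We call $A\times B$ \emph{right-full} if $a\leq b$
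for all of them, and \emph{right-empty} if $a\leq b$ for none of them. Define
\emph{left-full} and \emph{left-empty} in the same way, using
$\beta(b)\leq\beta(a)-2$. The product is \emph{uniform} if it is right-full or
right-empty, and also left-full or left-empty.

The next lemma is in the spirit of Simon's factorization theorem \cite{Sim},
whose tree version underlies \cite{JMPW}. Simon's theorem was used in
\cite{NORS} to bound the chromatic number linearly in the clique number for
graphs of bounded linear rankwidth. We give a direct proof.

\begin{lemma}\label{L:blocks}
  Every interval $X$ can be divided into blocks $X_1,\dots,X_m$ so that
  \begin{enumerate}
  \item deleting the last element of a block leaves either the empty set or
    an interval of rank greater than $r(X)$, and
  \item $X\times X$ can be partitioned into at most $4K^2$ uniform products.
  \end{enumerate}
\end{lemma}

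\begin{proof}
  Choose the blocks from left to right. The next block is the shortest initial
  interval of the remaining part of $X$ that has rank $r(X)$. If there is no
  such interval, it is the whole remaining part. Every subinterval of $X$ has
  rank at least $r(X)$, so (1) holds. For $i<m$ we have $r(X_i)=r(X)$, and
  hence $r^+(X_i)=r^+(X)$ and $r^-(X_i)=r^-(X)$.

  If $m\leq 2$, then $X\times X$ is itself uniform, so assume $m\geq 3$.
  Choose a set $R\subseteq\cL(X)$ of $r^+(X)$ elements with distinct traces on
  $\cR(X)$. For $i<m$, these elements lie in $\cL(X_i)$ and have distinct
  traces on the larger set $\cR(X_i)$. Since $r^+(X_i)=|R|$, every element of
  $\cL(X_i)$ has the same trace on $\cR(X_i)$ as some element of $R$.

  Apply this to the block following $a$, for each $a\in X$ with
  $\beta(a)\leq m-2$. We obtain $\rho^+(a)\in R$ such that, for $b\in X$ with
  $\beta(b)\geq\beta(a)+2$,
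  \[a\leq b\quad\text{if and only if}\quad\rho^+(a)\leq b.\]
  On the last two blocks, choose $\rho^+(a)\in R$ arbitrarily. Using $r^-$ and
  the block preceding $a$, we obtain in the same way a map $\rho^-$ from $X$
  to a set of at most $K$ elements of $\cR(X)$. It satisfies $a\leq b$ if and
  only if $\rho^-(a)\leq b$, whenever $\beta(b)\leq\beta(a)-2$.

  Partition $X$ into at most $K^2$ sets $A$ on which both maps are constant.
  For one such $A$, with values $u^+$ and $u^-$, partition $X$ into four sets
  $B$ according to whether $u^+\leq b$ and whether $u^-\leq b$. All the
  resulting products $A\times B$ are uniform.
\end{proof}

\section{Posets with Cover Graphs of Bounded Pathwidth}

Combining the solutions for different blocks by a product of colorings would
lose the linear bound. Instead, we show that distant blocks can either share
their reversible sets or add up their standard examples. In the next lemma,
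$X_1,\dots,X_m$ are the blocks of an interval $X$, and
$Y_i=X_i\cup X_{i+1}$, where $X_{m+1}=\emptyset$.

\begin{lemma}\label{L:combine}
  Let $A\times B\subseteq X\times X$ be uniform. If
  \[d(A\cap Y_i,B\cap Y_i)\leq e\cdot\omega(A\cap Y_i,B\cap Y_i)\]
  for all $i$, then $d(A,B)\leq(3e+2)\,\omega(A,B)$.
\end{lemma}

\begin{proof}
  We may assume that $\Inc(A,B)$ is nonempty, so $\omega(A,B)\geq 1$.

  \begin{claim}
    The pairs $(a,b)\in\Inc(A,B)$ with $|\beta(a)-\beta(b)|\geq 2$ can be
    covered by two reversible sets.
  \end{claim}

  \begin{proof}
    Consider those with $\beta(b)\geq\beta(a)+2$. If there is one, then
    $A\times B$ is not right-full, so it is right-empty. An alternating cycle
    of such pairs would then satisfy
    \[\beta(b_{t+1})\leq\beta(a_t)+1\leq\beta(b_t)-1\]
    for every $t$, which is impossible. The pairs with
    $\beta(b)\leq\beta(a)-2$ are symmetric.
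  \end{proof}

  Every other pair lies within some $Y_i$. Fix a residue modulo $3$, and call
  the sets $Y_i$ with $i$ in this residue class \emph{windows}. If $x$ and $y$
  lie in different windows, then $|\beta(x)-\beta(y)|\geq 2$.

  \begin{claim}
    The pairs of $\Inc(A,B)$ that lie within a window can be covered by
    $e\cdot\omega(A,B)$ reversible sets.
  \end{claim}

  \begin{proof}
    Put $\omega_i=\omega(A\cap Y_i,B\cap Y_i)$. If $A\times B$ is right-full
    and left-full, then any two pairs in different windows conflict. The sum
    of the $\omega_i$ over all windows is then at most $\omega(A,B)$, and we
    use separate reversible sets for each window.

    Otherwise $A\times B$ is, by symmetry, right-empty. Along an alternating
    cycle of these pairs, the window never moves to the right, so it is
    constant. Thus a union of reversible sets, one from each window, is
    reversible. It follows that $e\cdot\max_i\omega_i\leq e\cdot\omega(A,B)$
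    sets suffice.
  \end{proof}

  Applying the second claim to each of the three residues proves the lemma.
\end{proof}

We can now prove the precise version of our upper bound.

\begin{theorem}\label{T:full-main}
  If $P$ has a layout of width at most $K$, where $K\geq 2$, then
  \[\dim(P)\leq(9K)^{4K+3}\se(P).\]
\end{theorem}

\begin{proof}
  Let $c_j=K(9K)^{2j}$. We prove by induction on $j\geq 0$ that
  $d(A,B)\leq c_j\,\omega(A,B)$ whenever $A$ and $B$ are contained in an
  interval $X$ with $r(X)>2K-j$. There is no such interval when $j=0$.

  Let $j\geq 1$, write $c=c_{j-1}$, and divide $X$ as in
  Lemma~\ref{L:blocks}. Let $Z_i$ be $X_i$ without its last element, and put
  $Z_{m+1}=\emptyset$. The induction hypothesis applies to every nonempty
  $Z_i$. Intersecting $A\times B$ with the products given by the lemma
  partitions it into at most $4K^2$ uniform products. Let $A'\times B'$ be one
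  of them.

  Fix $i$, and put $\omega_i=\omega(A'\cap Y_i,B'\cap Y_i)$. The pairs of
  $\Inc(A',B')$ within $Y_i$ are of three kinds.
  \begin{itemize}
  \item Those within $Z_i$ or within $Z_{i+1}$ are covered by $2c\omega_i$
    reversible sets, by induction.
  \item Those with one element in $Z_i$ and the other in $Z_{i+1}$ are covered
    by $2K$ reversible sets, since the elements of either set have at most $K$
    traces on the other.
  \item Those containing the last element of $X_i$ or of $X_{i+1}$ are covered
    by four reversible sets.
  \end{itemize}
  If there are any such pairs, then $\omega_i\geq 1$. As $c\geq K\geq 2$, we
  use at most $(2c+2K+4)\omega_i\leq 6c\omega_i$ sets. Lemma~\ref{L:combine}
  now gives
  \[d(A',B')\leq(18c+2)\,\omega(A',B')\leq 19c\,\omega(A,B).\]
  Summing over the products yields
  $d(A,B)\leq 76K^2c\,\omega(A,B)\leq c_j\,\omega(A,B)$, which completes the
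  induction.

  Finally, take $j=2K+1$ and $A=B=X=P$. By \eqref{E:omega}, the pairs of $P$
  are covered by at most $2K(9K)^{4K+2}\se(P)$ reversible sets.
\end{proof}

The inequality in Theorem~\ref{T:weak-main} follows from
Lemma~\ref{L:layout}, with $K=2^k$ for $k\geq 1$. The proof is also an
algorithm. For fixed $k$, a path-decomposition can be found in linear time
\cite{Bod}. The recursion has depth at most $2K+1$, and each call makes at
most $4K^2$ calls per block. It never needs the value of $\omega$, since
Lemma~\ref{L:combine} only lists or merges the nonempty reversible sets
already found. A topological sort turns each reversible set into a linear
extension. This proves Theorem~\ref{T:weak-main}.

\section{Computing the Dimension Exactly}

Dynamic programming fails for dimension because a sparse cover graph still has
a dense set of incomparable pairs. We will use these pairs to make many
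disjoint paths interact. The first step is a way to single out the pairs that
matter.

\begin{definition}
  Let $Q$ be a poset whose elements are partitioned into sets $V$ and $\cE$,
  with $x<y$ only if $x\in V$ and $y\in\cE$. A \emph{rectangle} is a product
  $\rho=X_\rho\times Y_\rho$ with $X_\rho\subseteq V$ and
  $Y_\rho\subseteq\cE$. Given a family $\cF$ of rectangles, a pair of $Q$ is
  \emph{marked} if it lies in a member of $\cF$.
\end{definition}

Form a poset $Q^*$ by adding to $Q$, for each $\rho\in\cF$, a \emph{hub}
$z_\rho$ above $X_\rho$ and below $Y_\rho$. Let $G^*$ be the graph whose edges
are the comparabilities of $Q$ and the edges from each $z_\rho$ to
$X_\rho\cup Y_\rho$. The poset $Q^*$ has height at most $3$, its hubs form an
antichain, and its cover graph is a subgraph of $G^*$.

\begin{lemma}\label{L:marked}
  Fix $q\geq 2$. Given $Q$ and $\cF$ with $\dim(Q^*)\leq q$, we can construct
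  in polynomial time a poset $P$ of height $2$ such that
  \begin{enumerate}
  \item the cover graph of $P$ has pathwidth at most $2q(\pw(G^*)+1)+3$, and
  \item $\dim(P)\leq q+2$ if and only if $Q$ has two linear extensions such
    that every marked pair is reversed by one of them.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Add to $Q$ elements $a_{\rho,i}$ and $b_{\rho,i}$, for $\rho\in\cF$ and
  $1\leq i\leq q$, and four elements $a'_1,a'_2,b'_1,b'_2$. The new relations,
  for all $\rho$, $i$, $j\neq i$, and $t\in\set{1,2}$, are
  \begin{gather*}
    X_\rho<b_{\rho,i},\qquad a_{\rho,i}<Y_\rho,\qquad a_{\rho,i}<b_{\rho,j},\\
    a_{\rho,i}<b'_t,\qquad a'_t<b_{\rho,i},\qquad a'_t<b'_{3-t}.
  \end{gather*}
  This defines a poset $P$ of height $2$. For (1), take a path-decomposition
  of $G^*$, replace each $z_\rho$ by the $2q$ elements with index $\rho$, and
  add the four primed elements to every bag.

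  Suppose that $P$ has a realizer with $q+2$ members, allowing repetition.
  Choose members $L_1$ and $L_2$ reversing $(a'_1,b'_1)$ and $(a'_2,b'_2)$.
  For each $\rho$, these two pairs and the $q$ pairs
  $(a_{\rho,i},b_{\rho,i})$ conflict pairwise. Hence each of the other $q$
  members reverses some $(a_{\rho,i},b_{\rho,i})$, and so puts all of $X_\rho$
  before all of $Y_\rho$. Every marked pair is therefore reversed by $L_1$ or
  $L_2$.

  Conversely, let $M_1$ and $M_2$ be linear extensions of $Q$ that together
  reverse the marked pairs. Let $\mathsf{A}$ list all the $a_{\rho,i}$ and let
  $\mathsf{B}$ list all the $b_{\rho,i}$. For $t\in\set{1,2}$, define
  \[L_t\colon\quad
    \mathsf{A},\ a'_{3-t},\ b'_t,\ M_t,\ a'_t,\ b'_{3-t},\ \mathsf{B}.\]
  Next, take a realizer of $Q^*$ with $q$ members. In its $i$th member,
  replace each hub $z_\rho$ by the sequence
  \[(a_{\rho,j})_{j\neq i},\ b_{\rho,i},\ a_{\rho,i},\ (b_{\rho,j})_{j\neq i}.\]
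  Put $a'_1,a'_2$ at the beginning and $b'_1,b'_2$ at the end, and call the
  result $N_i$. These $q+2$ orders are linear extensions of $P$. We check that
  they reverse every pair.

  \textbf{Case I.} Both elements of the pair $(u,v)$ lie in $Q$. If $u<v$ in
  $Q^*$, then the pair is marked and is reversed by $L_1$ or $L_2$. Otherwise
  it is reversed by some $N_i$.

  \textbf{Case II.} One element $w$ lies in $Q$ and the other is new and
  unprimed. If the other is $a_{\rho,i}$, then it precedes $w$ in $L_1$. Also
  $w\notin Y_\rho$, so $z_\rho\not\leq w$ in $Q^*$, and $w$ precedes
  $a_{\rho,i}$ in some $N_j$. The argument for $b_{\rho,i}$ is dual.

  \textbf{Case III.} Both elements are new and unprimed. If they belong to
  different rectangles, both orders occur among the $N_i$ because the hubs are
  incomparable. If they belong to the same rectangle, both orders occur
  because the displayed sequences realize $S_q$.

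  \textbf{Case IV.} Some element is primed. In $N_1$, the element $a'_t$
  precedes all unprimed elements and $b'_t$. In $L_t$, it follows $Q$,
  $\mathsf{A}$, $b'_t$, and $a'_{3-t}$. Together with $L_{3-t}$, this gives
  both orders for $a'_t$ and each element incomparable to it. The argument for
  $b'_t$ is dual.
\end{proof}

From now on, $V$ is a set of \emph{points}, $\cE$ is a family of nonempty
subsets of $V$ that includes all singletons, and $v<E$ in $Q$ means $v\in E$.
Call a linear order on $V$ \emph{valid} if, for each marked pair $(v,E)$, the
point $v$ precedes all of $E$ or follows all of $E$.

\begin{lemma}\label{L:valid}
  Suppose that $\cF$ contains the rectangle $V\times\set{\set{v}\colon v\in
  V}$. Then two linear extensions of $Q$ can together reverse all marked pairs
  if and only if $V$ has a valid order.
\end{lemma}

\begin{proof}
  Given a valid order, insert each $E\in\cE$ after its last point and before
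  the next point of $V$. Do the same for the reverse order. The two resulting
  extensions reverse all marked pairs.

  Conversely, let $M_1$ and $M_2$ do so. Reversing $(u,\set{v})$ puts $v$
  before $u$, so $M_1$ and $M_2$ induce opposite orders on $V$. Reversing a
  marked pair $(v,E)$ puts all of $E$ before $v$. Hence either induced order
  is valid.
\end{proof}

We reduce from the following problem, which R\"aih\"a and Ukkonen \cite{RU}
proved NP-complete. Given a list of binary words and an integer $m$, decide
whether they have a \emph{common supersequence} of length $m$, that is, a
binary word of length $m$ containing each of them as a subsequence. We may
assume that the words are nonempty and that $m$ is positive and at most their
total length.

\begin{lemma}\label{L:words}
  From such an instance we can construct in polynomial time $V$, $\cE$, and
  $\cF$ as in Lemma~\ref{L:valid}, such that $\pw(G^*)\leq 37$ and $V$ has a
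  valid order if and only if there is a common supersequence of length $m$.
\end{lemma}

\begin{proof}
  The set $V$ contains points $o$ and $o'$, and points $p_j,q_j$ for
  $1\leq j\leq m$. We write $p_0=q_0=o$ and $p_{m+1}=q_{m+1}=o'$. For each
  given word, of length $l$ say, $V$ also contains its own sequence of points
  \[t_1,\ s_1,\ t_2,\ s_2,\ \dots,\ s_{l-1},\ t_l.\]
  The \emph{letter point} $t_i$ belongs to $V_0$ or $V_1$ according to the
  $i$th letter of the word. The \emph{separators} $s_i$ belong to $V_2$.

  Let $\Pi$ consist of all $(x,y)$ with $x\in\set{p_j,q_j}$ and
  $y\in\set{p_{j+1},q_{j+1}}$ for some $1\leq j\leq m$, together with all
  $(x,y)$ such that $y$ immediately follows $x$ in one of the sequences
  $t_1,s_1,\dots,t_l,o'$. Put
  \begin{align*}
    \cE_0&=\set{\set{q_j,p_{j+1}}\colon 0\leq j\leq m},\\
    \cE_1&=\set{\set{p_j,q_{j+1}}\colon 0\leq j\leq m},\\
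    \cE_2&=\set{\set{p_j,q_j}\colon 1\leq j\leq m}.
  \end{align*}
  The family $\cE$ consists of these sets, all singletons, the set
  $V-\set{o}$, and the sets $\set{o,x}$ with $x\neq o,o'$. The family $\cF$
  consists of the five rectangles
  \[V\times\set{\set{v}\colon v\in V},\qquad
    \set{o}\times\set{V-\set{o}},\qquad
    V_\alpha\times\cE_\alpha\quad(\alpha=0,1,2),\]
  and a rectangle $\set{y}\times\set{\set{o,x}}$ for each $(x,y)\in\Pi$.

  \begin{claim}
    A valid order yields a common supersequence of length $m$.
  \end{claim}

  \begin{proof}
    Let $\prec$ be valid. The point $o$ is first or last, and after reversing
    the order we may assume that it is first. For $(x,y)\in\Pi$, the point $y$
    is not between $o$ and $x$, so $x\prec y$. In particular, $o'$ is last.
    Call the part of the order between $p_j$ and $q_j$ the $j$th \emph{slot},
    for $1\leq j\leq m$. The slots are disjoint and occur in order. Define
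    $w_j=0$ if $p_j\prec q_j$, and $w_j=1$ otherwise.

    Let $t\in V_0$, and choose $j\in\set{0,\dots,m}$ largest with
    $q_j\prec t$. As $(t,\set{q_j,p_{j+1}})$ is marked, we have
    $p_{j+1}\prec t$. Since $t\prec o'$, this forces $j+1\leq m$, and then
    $t\prec q_{j+1}$ by the choice of $j$. Thus $t$ lies in a slot whose
    letter is $0$. Symmetrically, each point of $V_1$ lies in a slot whose
    letter is $1$. No separator lies in a slot, so the letter points of any
    one word occupy strictly increasing slots. Therefore $w_1\cdots w_m$ is a
    common supersequence.
  \end{proof}

  \begin{claim}
    A common supersequence $w_1\cdots w_m$ yields a valid order.
  \end{claim}

  \begin{proof}
    Put $o$ first, $o'$ last, and the slots in order between them, with
    $p_j\prec q_j$ exactly when $w_j=0$. Embed each word in $w_1\cdots w_m$
    and put its letter points in the corresponding slots. Put each separator
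    after the slot of the preceding letter point and before the next slot.
    This order respects $\Pi$, and no separator lies in a slot.

    If $t\in V_0$ lies in slot $j$, then $p_j\prec t\prec q_j$. So $t$ follows
    both points of $\set{q_i,p_{i+1}}$ when $i<j$ and precedes both when
    $i\geq j$. The points of $V_1$ are symmetric, and the order is valid.
  \end{proof}

  It remains to bound $\pw(G^*)$. Delete eight vertices: $o$, $o'$, the set
  $V-\set{o}$, and the hubs of the five displayed rectangles. Arrange the
  remaining points in a sequence of groups. The first $m$ groups are the sets
  $\set{p_j,q_j}$, in order. They are followed by the points of each word, in
  order, one point to a group. Assign each remaining member of $\cE$ to the
  first group it meets, and assign $\set{o}$ and $\set{o'}$ to the first
  group. Assign the hub arising from $(x,y)\in\Pi$ to the group of $x$.

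  Each group now has at most two points, nine members of $\cE$, and four hubs.
  Every remaining edge lies within a group or joins consecutive groups. The
  unions of two consecutive groups, each enlarged by the eight deleted
  vertices, form a path-decomposition with bags of size at most $38$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hard}]
  The problem is in NP, with a realizer as certificate. By
  Theorem~\ref{T:height}, there is a constant $q_0\geq 2$ bounding the
  dimension of every poset of height at most $3$ whose cover graph has
  pathwidth at most $37$. Fix $d\geq q_0+2$ and put $q=d-2$.

  Given an instance of the supersequence problem, apply Lemma~\ref{L:words}.
  Then $\dim(Q^*)\leq q$, so Lemma~\ref{L:marked} produces a poset $P$ of
  height $2$ whose cover graph has pathwidth at most $76q+3\leq 76d$. By
  Lemmas~\ref{L:marked}, \ref{L:valid}, and~\ref{L:words}, we have
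  $\dim(P)\leq d$ if and only if a common supersequence of length $m$ exists.
\end{proof}

In particular, for large enough $k$, the approximation ratio in
Theorem~\ref{T:weak-main} cannot be brought arbitrarily close to $1$ unless
$\mathrm{P}=\mathrm{NP}$.

\section{Standard Examples and Treewidth}

Theorem~\ref{T:hard} applies to bounded treewidth, but the corresponding
question about approximation remains.

\begin{question}\label{Q:tw}
  For each fixed $t$, can dimension be approximated within a constant factor
  in polynomial time for posets whose cover graphs have treewidth at most $t$?
\end{question}

The next result shows that an affirmative answer would need a better lower
bound than $\se(P)$. Joret, Micek, and Wiechert \cite{JMW} previously used a
recursive construction of bounded treewidth to make the dimension exponential
in the height.

\begin{theorem}\label{T:tree}
  For every $h\geq 1$, there is a poset $P_h$ with $\dim(P_h)\geq(3/2)^h$ and
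  $\se(P_h)\leq 5h+2$ whose cover graph has treewidth at most $7$ and
  pathwidth at most $6h+1$.
\end{theorem}

\begin{proof}
  Take the complete ternary tree of depth $h$, with two elements $x_v$ and
  $y_v$ for each node $v$. If $v$ has children $v_0,v_1,v_2$, impose
  \[x_{v_i}<x_v,\qquad y_v<y_{v_i},\qquad x_{v_i}<y_{v_{i+1}},\]
  with indices modulo $3$. Let $P_h$ be the transitive closure. The eight
  elements belonging to an internal node and its children form the bags of a
  tree-decomposition. For each leaf, take the union of the bags of its proper
  ancestors. In left-to-right order, these unions form a path-decomposition
  with bags of size $6h+2$.

  Each of the $3^h$ leaves $\ell$ gives a pair $(x_\ell,y_\ell)$. Three leaves
  lying below three different children of one node give an alternating cycle.
  Hence a reversible set contains at most $2^h$ of these pairs, and
  $\dim(P_h)\geq(3/2)^h$.

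  We show by induction that $\omega(P_h,P_h)\leq 5h+2$, starting from the
  two-element antichain $P_0$. Let $T_0,T_1,T_2$ be the copies of $P_{h-1}$
  belonging to the children $v_0,v_1,v_2$ of the root, and consider a set of
  pairwise conflicting pairs. An element of $T_i$ is below an element of $T_j$,
  for $j\neq i$, only if $j\equiv i+1\pmod 3$. So the pairs lying within a
  single copy all lie within the same copy, and there are at most $5(h-1)+2$
  of them.

  Every chain of covers leaving $T_i$ passes through $x_{v_i}$. If two pairs
  with first element in $T_i$ and second element outside $T_i$ conflicted,
  then $x_{v_i}$ would lie between the two elements of each pair, which is
  impossible. So there is at most one such pair for each $i$. Finally, each of
  the two root elements is the first element of at most one pair. The total is
  at most $5h+2$.
\end{proof}

Thus Theorem~\ref{T:weak-main} fails for treewidth, even with a polynomial in
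place of the linear function, and its constant $c(k)$ must grow at least
exponentially in $k$. The constant we obtain is doubly exponential. We also do
not know whether Theorem~\ref{T:hard} holds for $d=3$ and some fixed
pathwidth.

\end{document}
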